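\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\bV{\mathbb{V}}
\newcommand\D{\mathbf{D}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\fp{\mathfrak{p}}
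\newcommand\fm{\mathfrak{m}}
\newcommand\sh{\mathsf{h}}
\renewcommand\H{\mathrm{H}}
\newcommand\ten{\otimes}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Lie{\mathrm{Lie}}
\newcommand\cris{\mathrm{cris}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Weight decompositions on the pro-$l$-unipotent fundamental group at primes of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Pr}, Pridham studied the Lie algebra $\cL_x$ of the pro-$l$-unipotent fundamental group of a smooth pointed variety $(X,x)$ over a number field. At each prime $\fp$ of potentially good reduction, he split the weight filtration on $\cL_x\ten R$ invariantly under the decomposition group $G_{\fp}$. Here $R=\Q_l$ if $\fp\nmid l$, and $R=B_{\cris}^{\phi}$ if $\fp\mid l$. Let us say that $\cL_x$ \emph{splits} when this conclusion holds. For proper $X$, it amounts to a $G_{\fp}$-equivariant isomorphism
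\begin{equation}\label{pres}
\cL_x\ten R\;\cong\;\bigl(\Lie(\H^1(X_{\bar K},\Q_l)^{\vee})/(\check{\cup}\,\H^2(X_{\bar K},\Q_l)^{\vee})\bigr)\ten R,
\end{equation}
where $\Lie$ denotes the free pro-nilpotent Lie algebra.

This paper replaces the hypothesis of good reduction by conditions which are necessary and sufficient. Write $\Gamma_n$ for the lower central series. The following hold for every $\fp$ and every $l$, including the residue characteristic.
\begin{enumerate}
\item If $X$ is smooth and proper, with arbitrary reduction, then $\cL_x$ splits for all $x$ if and only if the three-step quotient $\cL_x/\Gamma_4$ splits for all $x$. Three steps is optimal, and there is a version for integral points of open varieties (Theorem \ref{main}).
\item If $X$ is a hyperbolic curve, one base point is enough: $\cL_x$ splits if and only if $\cL_x/\Gamma_4$ splits, if and only if $(X,x)$ has potentially good reduction (Theorem \ref{curves}). So for these curves the converse of Pridham's theorem holds.
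\item For smooth quasi-projective surfaces, no bounded number of steps is enough at a single base point (Theorem \ref{surfaces}).
\end{enumerate}
We also show that $B_{\cris}^{\phi}$ cannot be replaced by $\Q_p$ for any hyperbolic curve (Proposition \ref{periods}). We do not decide whether one base point is enough for proper varieties of higher dimension.

The comparison theorem of \cite{Pr} has been extended by Olsson \cite{Ol}, and to bad reduction by Andreatta, Iovita and Kim \cite{AIK} and D\'eglise and Nizio\l{} \cite{DN}. Petrov and Zavyalov \cite{PZ} deduce formality from the weight--monodromy conjecture. Closest to our subject, Vologodsky \cite{Vo} and Betts and Litt \cite{BL} construct a canonical Frobenius-invariant splitting of the weight filtration in any reduction. It need not commute with the monodromy operator, and our results say when it does. Theorem \ref{curves} should also be compared with the good reduction criteria of Oda \cite{Oda}, Tamagawa \cite{Ta} and \cite{AIK}. Those assume that the action is unramified or crystalline, whereas a split representation can have non-trivial monodromy on its graded pieces.

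Section \ref{one} recalls the canonical splitting, and expresses the obstruction to its invariance as a sequence of derivations $\delta_2,\delta_3,\ldots$. In Section \ref{two} we derive first-order differential equations for these on the dual graph of a curve in $X$. The method of harmonic analysis on this graph is due to Betts and Dogra \cite{BD}, who used it to compute the unipotent Kummer map of a curve away from the residue characteristic. Section \ref{three} deduces the results above.

\section{Weight decompositions}\label{one}

Until Section \ref{global}, $K$ is a finite extension of $\Q_p$, with $G=\Gal(\bar K/K)$, and $l$ is any prime. Put $R=\Q_l$ if $l\ne p$, and $R=B_{\cris}^{\phi}$, the ring of $\phi$-invariants, if $l=p$.

Let $\D$ be the functor of \cite{Fo} from $l$-adic representations of $G$ (de Rham if $l=p$) to Weil--Deligne representations. Its field of coefficients $F$ is $\Q_l$ or $\Q_p^{\mathrm{nr}}$, and $N$ denotes the monodromy operator. For $l\neq p$ the functor is fully faithful. For $l=p$, the $(\phi,N,G)$-module $\D V=D_{\mathrm{pst}}V$ is a functor of $V\ten R$, and conversely $V\ten R=(\D V\ten_F B_{\mathrm{st}})^{\phi=1,N=0}$.

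\subsection{The canonical splitting}

\begin{definition}
A representation $V$ with an increasing filtration $W$ is \emph{mixed} if each $\D\Gr^W_iV$ is a sum of subspaces of integral Frobenius weights, and $N^r$ maps its part of Frobenius weight $i+r$ isomorphically to its part of Frobenius weight $i-r$, for all $r\ge0$. We say that $V$ \emph{splits} if there are $G$-invariant $R$-submodules $\cW_i\subset V\ten R$ with $W_nV\ten R=\bigoplus_{i\le n}\cW_i$ for all $n$.
\end{definition}

Mixed representations form an abelian tensor category in which morphisms are strict (\cite{BL} \S2). To keep indices positive, we say that $\Gr^W_{-k}$ has \emph{degree} $k$. On $\Gr^W\D V$, put $N_-=\Gr^WN$, and let $\sh$ act as the sum of the Frobenius weight and the degree. Since $V$ is mixed, there is a unique $N_+$ with
$$
[\sh,N_{\pm}]=\pm2N_{\pm},\qquad [N_+,N_-]=\sh .
$$
It preserves degrees, raises Frobenius weights by $2$, and is compatible with morphisms and tensor products.

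The next lemma is a form of the splitting in \cite{Vo} and \cite{BL} \S2. The argument goes back to Deligne.

\begin{lemma}\label{can}
For $V$ mixed, there is a unique splitting $\D V\cong\Gr^W\D V$ of $W$ which preserves Frobenius weights and under which
$$
N=N_-+\delta,\qquad \delta=\sum_{k\ge2}\delta_k,\qquad [N_+,\delta]=0,
$$
with $\delta_k$ raising degrees by $k$. It is compatible with morphisms and tensor products.
\end{lemma}
\begin{proof}
For any splitting preserving Frobenius weights we have $N=N_-+\sum_{k\ge1}\delta_k$, with $\delta_k$ of $\sh$-weight $k-2$. Two such splittings differ by $1+\sum_{k\geq 1} g_k$, with $g_k$ of degree $k$ and $\sh$-weight $k$. If $g_k$ is the first non-zero term, then $\delta_k$ changes by $\pm[N_-,g_k]$ and the earlier terms do not change.

In a finite-dimensional $\mathfrak{sl}_2$-module, $N_-$ is injective on the space of weight $k\ge1$. Its image is a complement to $\ker N_+$ in weight $k-2$, and this kernel vanishes for $k=1$. Existence and uniqueness follow by induction on $k$. Uniqueness gives compatibility with tensor products, direct sums and automorphisms. For a morphism $f:V\to V'$, use the automorphism $(v,v')\mapsto(v,v'+fv)$ of $V\oplus V'$.
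\end{proof}

\begin{lemma}\label{crit}
A mixed representation splits if and only if $\delta=0$. The decomposition $\cW_*$ is then unique, and is compatible with morphisms and tensor products. Splitting passes to mixed quotients, and is unaffected by finite extensions of $K$.
\end{lemma}
\begin{proof}
An invariant decomposition induces a splitting of $\D V$ which preserves Frobenius weights and commutes with $N$. This must be the splitting of Lemma \ref{can}, and then $\delta=0$.

Conversely, by uniqueness, the splitting of Lemma \ref{can} commutes with the Weil group if $l\ne p$, and with the semilinear actions of $\phi$ and $G$ if $l=p$. If $\delta=0$ it also commutes with $N$, so it comes from a unique invariant decomposition of $V\ten R$. The last assertions hold because the condition $\delta=0$ has these properties.
\end{proof}

\subsection{Paths}

Let $X/K$ be a smooth geometrically connected variety. For $x\in X(\bar K)$, put $\cL_x=\cL(\pi_1(X_{\bar K},x),\Q_l)$, with the weight filtration of \cite{Pr} \S1. This is generated under the bracket by two conditions: $W_{-1}=\cL_x$, and $W_{-2}$ contains the kernel of the map to the Lie algebra of a smooth compactification. For proper $X$ we have $W_{-n}=\Gamma_n$. By Lemma \ref{crit}, we may enlarge $K$ whenever convenient.

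Let $\cA(x,y)$ be the dual of the ring of functions on the unipotent torsor of paths from $x$ to $y$. Paths compose from right to left. By \cite{BL} Theorem 1.3 and its analogue there for $l=p$, both $\cL_x$ and $\cA(x,y)$ are inverse limits of mixed representations. We apply the lemmas above to their quotients by $W_{-n}$, and complete all gradings and tensor products accordingly.

If $\cL_x$ splits, then $\cL_x\ten R\cong\Gr^W\cL_x\ten R$ as Lie algebras with Galois action. For proper $X$, the graded Lie algebra has the quadratic presentation in (\ref{pres}), by \cite{Mo}. So splitting is then equivalent to (\ref{pres}).

The graded Lie algebra
$$
L=\prod_{k\ge1}L_k,\qquad L_k=\Gr^W_{-k}\D\cL_x,
$$
is canonically independent of $x$, because inner automorphisms act trivially on it. It is generated in degrees $1$ and $2$. The Frobenius weights of $L_1$ lie in $\{0,-1,-2\}$, and that of $L_2/[L_1,L_1]$ is $-2$. Hence \emph{$L$ has no positive Frobenius weights}.

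Similarly $\Gr^W\D\cA(x,y)$ is the enveloping algebra $U(L)$, on which $N_{\pm}$ and $\sh$ act by derivations. From now on we use Lemma \ref{can} to identify $\D\cL_x$ with $L$, and $\D\cA(x,y)$ with $U(L)$. These identifications respect composition and comultiplication. Write $N_x=N_-+\delta(x)$ for the monodromy operator at $x$.

\begin{definition}
Let $j(x,y)=\sum_{k\ge2}j_k(x,y)$ be the image under $N$ of the element $1\in\D\cA(x,y)$.
\end{definition}

Since $1$ is group-like, $j(x,y)$ lies in $L$. It has Frobenius weight $-2$, and is killed by $N_+$. The Leibniz rule gives, for $g\in\D\cA(y,y')$,
\begin{equation}\label{leib}
N(g)=N_x(g)+j(x,y')\,g-g\,j(x,y).
\end{equation}
In particular,
\begin{equation}\label{move}
\delta(y)=\delta(x)+\ad j(x,y).
\end{equation}

\section{The monodromy operator}\label{two}

\subsection{Semistable curves}

Let $C/K$ be a smooth geometrically connected curve with completion $\bar C$, and let $x\in C(K)$. The points of $\bar C-C$ will be called cusps.

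\begin{definition}
A \emph{model} of $(C,x)$ is a regular proper model $\cC/\cO_K$ of $\bar C$ whose special fibre is reduced with simple normal crossings. We require that the components $Z_v$ and the nodes be defined over the residue field, and that $x$ and the cusps be rational with distinct reductions. Let $Z_v^o$ be the complement in $Z_v$ of the nodes and the reductions of cusps. As part of the model, we choose points $y_v\in C(K)$ reducing into $Z_v^o$, one of which is $y_o=x$.
\end{definition}

Models exist after a finite extension of $K$. Let $\Sigma$ be the dual graph, with edges of length $1$. Write $g_v$ for the genus of $Z_v$, $v_c$ for the vertex to which a cusp $c$ reduces, and $\bar e$ for the reverse of an oriented edge $e$.

The following is the Picard--Lefschetz description of the fundamental groupoid. For $l\ne p$ see \cite{AMO} and \cite{BD}, and for the $p$-adic theory see \cite{AIK} and \cite{KL}. We derive it in the form that we need.

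\begin{proposition}\label{PL}
For each vertex $v$, the Lie algebra $\D\cL_{y_v}$ of $C$ contains elements $\omega_{v,i},\omega'_{v,i}$ $(1\le i\le g_v)$ of Frobenius weight $-1$, and elements $\tau_e,\tau_c$ of Frobenius weight $-2$ indexed by the edges leaving $v$ and the cusps at $v$. For each edge $e$ from $v$ to $w$ there is a group-like $\gamma_e\in\D\cA(y_v,y_w)$ of Frobenius weight $0$. Writing $H_v$ for the span of the $\omega_{v,i},\omega_{v,i}'$, and $\sigma_v=\sum_i[\omega_{v,i},\omega'_{v,i}]$, these satisfy:
\begin{enumerate}
\item[(a)] $N$ kills $H_v$, $\tau_e$ and $\tau_c$, and $\sigma_v+\sum_e\tau_e+\sum_c\tau_c=0$ at each $v$;
\item[(b)] $\gamma_{\bar e}=\gamma_e^{-1}$, $\ \tau_{\bar e}=-\gamma_e\tau_e\gamma_e^{-1}$ and $N\gamma_e=\gamma_e\tau_e$;
\item[(c)] $\tau_c\in W_{-2}$;
\item[(d)] $\D\H_1(C_{\bar K},\Q_l)$ is spanned by the images of the $H_v$, $\tau_e$, $\tau_c$ and of the closed paths composed from the $\gamma_e$.
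\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cT$ be the tensor category of lisse $\Q_l$-sheaves on $C$ which are iterated extensions of sheaves pulled back from $\Spec K$, and whose stalks at closed points are semistable. It contains the sheaves $\cA(y_v,-)/W_{-n}$. Indeed, their stalks are potentially semistable with semistable graded pieces, and a finite group acting unipotently in characteristic zero acts trivially.

Blow up the reductions of the cusps, and then remove the closures of the cusps. In the resulting semistable scheme $\cU$, each $Z_v$ is complete and each cusp has been replaced by a node. An object $\bV$ of $\cT$ determines a coefficient object on the logarithmic special fibre of $\cU$, as follows. If $l\ne p$, inertia along the special fibre acts unipotently, hence tamely, so $\bV$ extends to a Kummer \'etale sheaf. If $l=p$, we use \cite{GY} Theorem 1.1: a local system on the generic fibre of a semistable formal scheme is semistable if all its classical stalks are. Thus $\bV$ is associated, in the sense of \cite{Fa}, to a logarithmic $F$-isocrystal. Both constructions are exact tensor functors compatible with pull-back.

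Fix a uniformiser $\pi$. Restriction to $Z_v$ gives a unipotent local system, or unipotent logarithmic isocrystal, $\cE_v$ on $Z_v^o$. It has a Frobenius structure and an endomorphism $N_v$, the residue in the direction of $\pi$. Its fibre at the reduction of $y_v$ is $(\D\bV_{y_v},N)$.

At a node $tt'=\pi$, with $Z_v=\{t'=0\}$ and $Z_w=\{t=0\}$, the tangential fibres of $\cE_v$ and $\cE_w$ coincide. They carry commuting residues $\rho,\rho'$ in the directions of $t,t'$; for $l\ne p$ these are logarithms of tame monodromy. We have
$$
\rho\,d\log t+\rho'\,d\log t'=(\rho-\rho')\,d\log t+\rho'\,d\log\pi .
$$
So $N_v=\rho'$ and $N_w=\rho$ on this fibre. The residue of $\cE_v$ at the node is therefore $N_w-N_v$, and that of $\cE_w$ is its negative.

The unipotent fundamental group of $Z_v^o$ has negative weights. There is therefore a unique Frobenius-invariant path from the reduction of $y_v$ to each tangential base point (see \cite{Vo}, \cite{KL} for $l=p$). Transporting the residues along these paths defines $\tau_e$ and $\tau_c$, and composing two of the paths through a node defines $\gamma_e$. The Lie algebra of $Z_v^o$ is graded by Frobenius weights. So it is generated by these residues and by suitable $\omega_{v,i},\omega'_{v,i}$, subject to the relation in (a). All paths and loops on $Z_v^o$ commute with the endomorphism $N_v$.

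This proves (a) and (b) for operators on the fibres $\D\bV_{y_v}$, natural in $\bV$. On $\cA(y_v,-)$ they commute with right multiplication, by naturality, so they are left multiplications by elements of the groupoid. These elements are group-like or primitive by compatibility with tensor products.

If $\bV$ extends to $\bar C$, its coefficient object is pulled back from $\cC$ and has no residue at a cusp. Hence $\tau_c$ dies in the Lie algebra of $\bar C$, giving (c).

For (d), let $\bV$ be the universal extension of $\Q_l$ by $\H_1(C_{\bar K},\Q_l)$. The class of its coefficient object is a map from $\D\H^1(C_{\bar K},\Q_l)$ to the first cohomology of $\bigcup Z_v$ relative to the logarithmic point. This map is an isomorphism. For $l\ne p$ it is logarithmic specialisation. For $l=p$ the Hyodo--Kato isomorphism identifies it with the class of $D_{\mathrm{dR}}\bV$ on the tube of $\bigcup Z_v$. That tube has the same de Rham cohomology as $C$, and the class is the de Rham comparison isomorphism. Now a linear form killing all the elements in (d) pushes the extension out to one which is trivial on each $Z_v$, with trivial gluing. So the form is zero.
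\end{proof}

\subsection{Equations on the dual graph}

Take a pointed morphism $(C,x)\to(X,x)$ which is surjective on $\H_1(-,\Q_l)$, and hence on Lie algebras. Choose a model of $(C,x)$, and map the elements of Proposition \ref{PL} to the algebras $L$ and $U(L)$ of $X$. Put
$$
b_e=(\tau_e)_1,\qquad a_e=N_+b_e,\qquad z_c=(\tau_c)_2,\qquad \mu_v=\sigma_v+\sum_{v_c=v}z_c ,
$$
where numerical subscripts denote components by degree. A prime will denote differentiation along an oriented edge, and $\partial_e$ the derivative at the start of $e$.

\begin{theorem}\label{ode}
The values $j(x,y_v)$ extend to a continuous function $j=\sum_{k\ge2}j_k:\Sigma\to L$ of Frobenius weight $-2$, with each $j_k$ polynomial on edges and $j(o)=0$. Put
$$
u=j_2,\qquad \delta(s)=\delta(x)+\ad j(s),\qquad \tau(s)=\exp(s\ad a_e)\,\tau_e\quad(s\in e=[0,1]).
$$
Then:
\begin{enumerate}
\item $\gamma_e=\exp(a_e)$, $\ b_e=N_-a_e$, $\ a_{\bar e}=-a_e$, and $\sum a_e=0$ over the edges leaving any vertex.
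\item $H_v\subset L_1$ and $\tau_c=z_c$. Moreover $\delta(v)H_v=0$ and $\delta(v_c)z_c=0$.
\item $u''=[a_e,b_e]$ on $e$, and $\sum_e\partial_eu(v)=-\mu_v$ at $v$.
\item On $e$ we have $(N_-+\delta(s))\tau(s)=0$ and, for $k\ge2$,
$$
j_{k+1}'(s)=k\,\tau_{k+1}(s)=-\frac{k}{k-1}\,\delta_k(s)\,a_e .
$$
\item $L$ is generated by the $a_e$, $b_e$, $H_v$ and $z_c$.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with a general calculation. Suppose that $\tau\in L$ has Frobenius weight $-2$ and $(N_-+\delta)\tau=0$, where $\delta=\sum_{k\ge2}\delta_k$ commutes with $N_+$. Since there are no positive Frobenius weights, $N_+^2\tau=0$. Also $\sh\tau_k=(k-2)\tau_k$. Applying $N_+^2$ to the equation gives $(2k-2)N_+\tau_k=0$, so $a:=N_+\tau$ has degree $1$. Applying $N_+$ gives $\sh\tau+N_-a+\delta a=0$. Therefore
\begin{equation}\label{key}
N_+\tau=a\in L_1,\qquad \tau_1=N_-a,\qquad (k-1)\tau_{k+1}=-\delta_ka\quad(k\ge2).
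\end{equation}

\emph{Parts 1 and 2.} For $\tau=\tau_e$, equation (\ref{key}) holds with $a=a_e$. The element $\gamma=\gamma_e$ has Frobenius weight $0$, so $N_+\gamma=0$ and $\sh\gamma_k=k\gamma_k$. Applying $N_+$ to $N\gamma=\gamma\tau_e$ gives $k\gamma_k=\gamma_{k-1}a_e$. Hence $\gamma=\exp(a_e)$.

For $\tau=\tau_c$ we have $\tau_1=0$, so $a=0$ and $\tau_c=z_c$. If $\omega\in H_v$, then $N_+\omega=0$ by Frobenius weights. Applying $N_+$ to $N\omega=0$ gives $\sh\omega=0$, so $\omega\in L_1$. Since $z_c$ and $\omega$ are homogeneous and killed by $N$, they are killed by each component of $N$. The rest of part 1 follows from the degree $1$ components of Proposition \ref{PL} (a) and (b).

\emph{Parts 3 and 4.} Let $e$ run from $v$ to $w$. Put $g=\exp(sa_e)$, and define
$$
j(s)=g\,\bigl(j(v)+s\tau_e\bigr)\,g^{-1}-N_x(g)\,g^{-1}.
$$
By (\ref{leib}) and Proposition \ref{PL} (b), we have $j(1)=j(w)$, and $\bar e$ defines the same function. The derivation $N_x+\ad j(s)$ is the conjugate by $g$ of $N_{y_v}+s\ad\tau_e$. It therefore kills $\tau(s)$. Differentiating the definition gives
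\begin{equation}\label{jprime}
j'(s)=\tau(s)-N_x(a_e)+[a_e,j(s)]=\tau(s)-b_e-\delta(s)a_e .
\end{equation}
In degree $1$ this shows that $j_1=0$. Since $N_+\tau(s)=a_e=N_+N_x(a_e)$, it also gives $(N_+j)'=[a_e,N_+j]$. As $N_+j(0)=0$, we get $N_+j=0$ on the whole edge.

Thus $\delta(s)$ commutes with $N_+$, and (\ref{key}) applies to $\tau(s)$. Substituting in (\ref{jprime}) proves part 4. In degree $2$, equation (\ref{jprime}) reads $u'(s)=(\tau_e)_2+s[a_e,b_e]$. With Proposition \ref{PL} (a), this proves part 3.

\emph{Part 5.} By Proposition \ref{PL} (d), the abelianisation of $L$ is spanned by the listed elements together with the $(\tau_e)_2=\partial_eu$. Modulo $[L,L]$ and the $z_c$, the function $u$ is harmonic by part 3, and hence constant. So the $(\tau_e)_2$ are not needed.
\end{proof}

\section{Consequences for fundamental groups}\label{three}

\subsection{Smooth varieties}

\begin{lemma}\label{rigid}
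In the situation of Theorem \ref{ode}, suppose that $u(s)$ is central in $L$ for all $s\in\Sigma$. Equivalently, suppose that all $[a_e,b_e]$ and all $\mu_v$ are central. Then $\cL_x$ splits, and $j=u$.
\end{lemma}
\begin{proof}
The two hypotheses are equivalent by part 3 of the theorem, since $u(o)=0$ and harmonic functions on $\Sigma$ are constant.

We prove by induction on $k\ge2$ that $\delta_k(x)=0$ and $j_{k+1}=0$. By the hypothesis and the earlier cases, $\delta_r(s)=0$ for $r<k$, and $\delta_k(s)=\delta_k(x)$ is independent of $s$. Call this derivation $\delta_k$. By part 2, it kills every $H_v$ and every $z_c$.

By part 4, $j_{k+1}$ is linear on each edge $e$, with slope $-\frac{k}{k-1}\delta_ka_e$. By part 1, these slopes sum to zero at each vertex. So $j_{k+1}$ is harmonic, and hence zero. It follows that $\delta_ka_e=0$ and $\tau_{k+1}(s)=0$. The component of degree $k+1$ of $(N_-+\delta(s))\tau(s)=0$ now reads $\delta_kb_e=0$. Thus $\delta_k$ kills all the generators in part 5, and $\delta_k=0$. Lemma \ref{crit} completes the proof.
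\end{proof}

\begin{definition}\label{full}
Call $S\subset X(\bar K)$ a \emph{full set of base points} in either of the following cases.
\begin{enumerate}
\item $X$ is proper and $S=X(\bar K)$.
\item $X=(\bar{\cX}-\cD)_K$ and $S=(\bar{\cX}-\cD)(\cO_{\bar K})$. Here $\bar{\cX}$ is integral, projective and flat over $\cO_K$, and $\cD$ is a flat closed subscheme of pure codimension one. Both are required to be smooth over $\cO_K$ at the generic points of the special fibre of $\cD$.
\end{enumerate}
\end{definition}

The second case includes projective semistable pairs with horizontal boundary. Nothing is assumed about the special fibre away from $\cD$.

\begin{lemma}\label{bertini}
Let $S$ be full, $x\in S$ and $\dim X>0$. After extending $K$, there are a pointed curve $(C,x)\to(X,x)$, surjective on $\H_1$, and a model of $(C,x)$ with the following properties. All the $y_v$ map into $S$, and $\Sigma$ is obtained from another graph by inserting in each edge a midpoint $v$ with $\mu_v=0$.
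\end{lemma}
\begin{proof}
In the proper case, Chow's lemma and resolution of singularities let us assume that $X$ is projective, without changing its fundamental group. This is then the second case with $\cD=\emptyset$.

Cut $\bar{\cX}$ by $\dim X-1$ quadrics through the section $x$, chosen to be general in both fibres. The quadrics through a point define an immersion away from that point. By Bertini's theorem and the Lefschetz theorem for quasi-projective varieties (\cite{GM} II.1.2), the curve $C$ cut out in $X$ is smooth and geometrically connected, and its fundamental group surjects onto that of $X$.

The section $x$ avoids $\cD$. So the quadrics meet the special fibre of $\cD$ transversally, at finitely many points where $\bar{\cX}$ and $\cD$ are smooth. The closure of $C$ is smooth over $\cO_K$ at these points, and each is the reduction of exactly one cusp.

Take a regular semistable model dominating this closure \cite{Liu}. Above the points just described it is obtained by successive blow-ups, which we undo. Every point of $C$ whose reduction is not that of a cusp then lies in $S$. Finally, make a ramified quadratic extension and resolve the nodes, which inserts the midpoints.
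\end{proof}

\begin{theorem}\label{main}
Let $X/K$ be smooth and geometrically connected, $l$ any prime, and $S$ a full set of base points. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cL_x$ splits for all $x\in S$;
\item[(b)] $\cL_x/W_{-5}$ splits for all $x\in S$;
\item[(c)] $j_2(x,y)$ is central in $L$ for all $x,y\in S$.
\end{enumerate}
If $X$ is proper, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\cL_x/\Gamma_4$ splits for all $x\in X(\bar K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b) and (d). Under (b), each $\delta_2(x)$ kills $L_1$ and $L_2$. Under (d), it kills $L_1$, which generates $L$ when $X$ is proper. In either case $\delta_2(x)=0$ for all $x\in S$, and (c) follows from (\ref{move}).

Assume (c), fix $x\in S$, and take the curve and model of Lemma \ref{bertini}. Then $u$ is central at every vertex. By parts 1 and 3 of Theorem \ref{ode}, $u'$ and $u''$ are continuous across the inserted midpoints. So $u$ is a single quadratic polynomial on each original edge. It is central at three points of that edge, and hence everywhere on it. Lemma \ref{rigid} now gives (a).
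\end{proof}

\begin{remarks}\label{rks}
\begin{enumerate}
\item The bounds are optimal. For proper $X$, the quotient $\cL_x/\Gamma_3$ always splits, because $\delta$ raises degrees by at least $2$. For a punctured projective line, $\cL_x/W_{-4}$ is pure. In both cases, Theorem \ref{curves} gives curves for which $\cL_x$ splits at no base point.
\item The element $j_2(x,y)$ depends only on the torsor of paths modulo $W_{-3}$. For curves it is the quantity computed by local heights in quadratic Chabauty \cite{BD}.
\item Suppose that the Albanese variety of a smooth compactification of $X$ has potentially good reduction, as it does under the hypotheses of \cite{Pr}. Then $\sh=0$ on $L$, so $\delta=\delta_2$. For each individual $x\in X(\bar K)$, it follows that $\cL_x$ splits if and only if $\cL_x/W_{-5}$ does.
\end{enumerate}
\end{remarks}

\subsection{Hyperbolic curves}

We say that a pointed curve $(C,x)$ has \emph{potentially good reduction} if, over a finite extension of $K$, the curve $\bar C$ has a smooth proper model on which $x$ and the cusps have distinct reductions.

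\begin{theorem}\label{curves}
Let $C/K$ be a hyperbolic curve, $x\in C(K)$, and $l$ any prime. The following are equivalent:
\begin{enumerate}
\item[(a)] $(C,x)$ has potentially good reduction;
\item[(b)] $\cL_x$ splits;
\item[(c)] $\cL_x/\Gamma_4$ splits.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (a) there is a model with a single vertex, so Lemma \ref{rigid} gives (b); this is the case treated in \cite{Pr}. Clearly (b) implies (c).

Assume (c), so that $\delta_2(x)$ vanishes on $L/\Gamma_4L$. The same then holds for any curve obtained by filling in cusps, and we apply Theorem \ref{ode} to these curves too, using one fixed model. Let $g$ be the genus.

By part 1 of that theorem, the span $A$ of the $a_e$ is a quotient of $\H^1(\Sigma,F)$. Since $g=\dim\H^1(\Sigma,F)+\sum g_v$, part 5 forces
$$
L_1=A\oplus N_-A\oplus\bigoplus_vH_v,\qquad A\cong N_-A\cong \H^1(\Sigma,F),\qquad \dim H_v=2g_v .
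$$
So the $a_e,b_e,\omega_{v,i},\omega'_{v,i}$ span a $\Q$-form of $L_1$. Summing over unoriented edges, put
$$
\theta=\sum_ea_e\wedge b_e-\sum_{v,i}\omega_{v,i}\wedge\omega'_{v,i}\in{\bigwedge}^2L_1 .
$$
This element is rational and non-degenerate. Summing part 3 over $\Sigma$ gives $\theta=\sum_c z_c$ in $L$. By the usual presentation of a surface group, this is a defining relation for $L$ on the generators $L_1$ and $z_c$.

\emph{Step 1: if $g\ge2$, then $\Sigma$ is a tree with a vertex of genus $g$.} We work with $\bar C$. Here $L_2=\bigwedge^2L_1/F\theta$, and the kernel of the bracket $L_2\ten L_1\to L_3$ is the image of $\bigwedge^3L_1$.

Suppose that $\xi\in\bigwedge^3L_1$ has image in $L_2\ten V$, for a subspace $V\subset L_1$. If a linear form $\lambda$ vanishes on $V$, then the contraction $\iota_\lambda\xi$ is a multiple of $\theta$. Since $\iota_\lambda^2=0$ and $\theta$ is non-degenerate, $\iota_\lambda\xi=0$. Therefore $\xi\in\bigwedge^3V$. Taking $V$ to be a line, and then $V=A$, we find:
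\begin{itemize}
\item a non-zero element of $L_2$ commutes with no non-zero element of $L_1$;
\item the bracket is injective on $L_2^{\sh=0}\ten A$, because $\bigwedge^2A$ has $\sh$-weight $2$.
\end{itemize}

Now $u$ takes values in $L_2^{\sh=0}$, and $\delta_2(s)=\ad u(s)$. By part 2 we have $[u(v),H_v]=0$, so $u(v)=0$ whenever $g_v>0$. Put $\bar u_e=\int_eu\,ds$. For any linear form $\lambda$ on $A$, the chain $\sum_e\lambda(a_e)e$ is a cycle. Integrating $j_3'=-2[u,a_e]$ around it gives $\sum_e\lambda(a_e)[\bar u_e,a_e]=0$. By injectivity, $\sum_e\bar u_e\ten a_e\ten a_e=0$. Integration by parts then gives
$$
\int_\Sigma u'\ten u'\,ds=\sum_vu(v)\ten\sigma_v-\sum_e\bar u_e\ten[a_e,N_-a_e]=0 .
$$
The function $u$ is determined by part 3 and $u(o)=0$, so it has rational coefficients. Hence $u'=0$, by positivity.

Thus every $a_e\wedge b_e$ and every $\sum_i\omega_{v,i}\wedge\omega'_{v,i}$ is a multiple of $\theta$, which has rank $2g\ge4$. It follows that $A=0$ and that each $g_v$ is $0$ or $g$.

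\emph{Step 2: the same holds if $g=1$.} Choose a cusp $c$, and work with $\bar C-\{c\}$. If the claim fails, then all $g_v=0$ and $\Sigma$ has a single circuit, of length $m$ say. We have $(a_e,b_e)=(a,b)$ along the circuit, and $a_e=0$ elsewhere. The Lie algebra $L$ is free on $a,b$, and $z_c=m[a,b]$.

Write $u=f\cdot[a,b]$. Parametrise the circuit by $s\in[0,m]$, starting from its closest point to $v_c$. Integrating $j_3'=-2f\cdot[[a,b],a]$ shows that $f$ has mean zero on the circuit. By part 3, it is therefore given there by
$$
f(s)=\tfrac12\bigl(s^2-ms+m^2/6\bigr).
$$
It increases from $m^2/12$ along the path from the circuit to $v_c$, and is constant on all other edges. The roots $\frac m2(1\pm1/\sqrt3)$ are irrational, so $f$ vanishes at no vertex. This contradicts $f(o)=0$.

\emph{Step 3: the marked points.} In every genus, $\Sigma$ is now a tree. Let $(v|w)$ be the length of the common part of the paths from $o$ to $v$ and to $w$. Part 3 gives
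$$
u(w)=\sum_v(v|w)\,\mu_v .
$$
We will find a vertex $v_0$ of genus $g$ from which the paths to $o$ and to the $v_c$ have no edges in common.

If $g\ge1$, let $v_0$ be the vertex of genus $g$, and put $\sigma=\sigma_{v_0}$. For the curve $\bar C-\{c\}$ we have $u(v_0)=\bigl((v_0|v_0)-(v_0|v_c)\bigr)\sigma$. By part 2 this commutes with $L_1$, so $(v_0|v_c)=(v_0|v_0)$. For the curve $\bar C-\{c,c'\}$ we then have
$$
[u(v_c),z_c]=\bigl((v_0|v_0)-(v_c|v_{c'})\bigr)[\sigma,z_c].
$$
By part 2 the left side lies in $\Gamma_4L$. But $[\sigma,z_c]$ does not, since $L$ is free on $L_1$ and $z_c$. So $(v_c|v_{c'})=(v_0|v_0)$, as required.

If $g=0$, then $L$ is free on $L_2=\bigoplus Fz_c/F\sum z_c$, and there are at least three cusps. Part 2 gives $u(v_c)\in Fz_c$, so $(v_c|v_{c'})$ is independent of $c'\ne c$. Hence it takes a single value $d$ on all pairs of distinct cusps. Let $v_0$ be the vertex at distance $d$ from $o$ on the paths to the cusps.

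Finally, blow down the components other than $Z_{v_0}$, one leaf at a time. This yields a smooth model on which $x$ and the cusps have distinct reductions.
\end{proof}

\begin{corollary}
If $X$ admits a dominant morphism to a hyperbolic curve which does not have potentially good reduction, then $\cL_x$ splits for no $x\in X(\bar K)$.
\end{corollary}
\begin{proof}
The Lie algebra of the curve is a quotient of $\cL_x$.
\end{proof}

\begin{remark}
The theorem shows that $\cL_x$ does not split for $C=\bP^1-\{0,1,\infty\}$ and $x=p$. So the integrality of the base point, which is assumed in \cite{Pr} \S1.2, is also needed in the statements of \S\S1.3--1.5 there.
\end{remark}

\subsection{Surfaces with a single base point}

Theorem \ref{curves} and Remark \ref{rks}(3) might suggest that Theorem \ref{main} holds one point at a time. This is false, whatever bound is used.

\begin{theorem}\label{surfaces}
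For every $p$ and $n$, there is a smooth quasi-projective surface $X$ over a finite extension of $\Q_p$, with a rational point $x$, such that for every $l$ the quotient $\cL_x/W_{-n-3}$ splits but $\cL_x$ does not.
\end{theorem}

The surface will be a partial compactification of the complement of an arrangement of elliptic curves. Surfaces of this kind are used by Polevoy and Rogov \cite{PR} to produce a virtually three-step nilpotent fundamental group. We first need a calculation which is a form of the degeneration of the elliptic polylogarithm \cite{BeL}.

Let $E$ be an elliptic curve with split multiplicative reduction, whose minimal regular model has a circuit of length $m\ge3$. The graded Lie algebra of $E-\{0\}$ is free on the elements $a,b$ of Step 2 above, and $z=m[a,b]$ is the class of the cusp. These elements do not depend on the points $y_v$. Let $\fm$ be the maximal metabelian quotient of this Lie algebra. Its derived algebra is the free module $F[a,b]\,z$ over the polynomial ring in $a$ and $b$, acting by brackets.

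\begin{lemma}\label{tate}
Let $y\in E(K)$ reduce to a non-zero point of the identity component. Then, on $\fm$,
$$
\delta_k(y)=\kappa_k\ad(a^{k-2}z),\qquad \kappa_k=\frac{(k-1)B_k\,m^{k-1}}{k!},
$$
where $B_k$ is the $k$th Bernoulli number.
\end{lemma}
\begin{proof}
Let $\tau=\tau_e$ for the first edge $e$ of the circuit. Following Proposition \ref{PL} (a) and (b) around the circuit gives $(\exp(m\ad a)-1)\tau=z$. Since $\ad a$ is injective in Frobenius weight $-2$, we get
$$
\tau=\frac{m\ad a}{\exp(m\ad a)-1}\,b .
$$
By Theorem \ref{ode}, $\delta_k(y)a=-(k-1)\tau_{k+1}=-\kappa_ka^{k-1}z$. Also $\delta_k(y)z=0$, so $a\cdot\delta_k(y)b=b\cdot\delta_k(y)a$. Hence $\delta_k(y)b=-\kappa_ka^{k-2}b\,z$ in $\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
We may assume that $n\ge2$ is even.

\emph{The surface.} Let $I$ be a disjoint union of sets $I_r$, for $0\le r<2^n$, each with $n+2$ elements. Let $\epsilon_r=\pm1$ according as the sum of the binary digits of $r$ is even or odd. Choose distinct primes $q_T\ne p$, indexed by all the subsets $T\subset I$, and put $t_i=\prod_{T\ni i}q_T$. For $i\in I_r$, define
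$$
\alpha_i=(1-rt_i,\;t_i):E^2\to E,\qquad D_i=\ker\alpha_i .
$$
The vectors $\alpha_i\in\Z^2$ are primitive and pairwise non-proportional. So the $D_i$ are pairwise transverse elliptic curves.

Let $Q_T\in E$ be the image of a primitive $q_T$th root of unity under Tate's uniformisation, and put $P_T=(0,Q_T)$. Then $P_T\in D_i$ if and only if $i\in T$. Blow up $E^2$ at the points $P_T$ with
\begin{equation}\label{centres}
T=I_r\cup I_{r'},\qquad \epsilon_r\ne\epsilon_{r'} .
\end{equation}
Let $X$ be the complement of the strict transforms of all the $D_i$, and let $x=P_\emptyset$. The open subset $Y=E^2-\bigcup D_i$ of $X$ contains $x$.

\emph{The Lie algebra.} For both $Y$ and $X$, the degree $1$ part of the graded Lie algebra is $H=\langle a,b\rangle\ten\Z^2$. Write $J_Y$ and $J_X$ for the parts of degree at least $2$. These are the kernels of the maps to the Lie algebra of $E^2$.

Embed $K$ in $\Cx$, and write $E^2=\Cx^2/\Lambda$. The $\Lambda$-cover of $Y$ is the complement of a locally finite family of lines, and its first homology is free on their meridians. Completing at the augmentation ideal of $\Lambda$ gives
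$$
J_Y/[J_Y,J_Y]=\bigoplus_{i\in I}M_i,\qquad M_i=F[a,b]\,z_i ,
$$
with $H$ acting on $M_i$ through $\alpha_i$. The map $\alpha_i:Y\to E-\{0\}$ sends $z_i$ to $z$, and kills $z_{i'}$ for $i'\ne i$.

Adding the exceptional curve over $P_T$ kills the sum of the meridians through each lift $\tilde P_T\in\Lambda\ten\Q$. After completion this sum is $\exp(\tilde P_T)\sum_{i\in T}z_i$, and $\exp(\tilde P_T)$ is a unit. So $J_X/[J_X,J_X]$ is the quotient of $\bigoplus M_i$ by the $H$-submodule generated by the sums $\sum_{i\in T}z_i$, for $T$ as in (\ref{centres}).

In fact $J_X$ is abelian. For $i\ne i'$, the curves $D_i$ and $D_{i'}$ are the only ones through $P_{\{i,i'\}}$, so $[z_i,z_{i'}]=0$. The map $(\alpha_i,\alpha_{i'})$ is an isomorphism on $H$, so $z_i\ten z_{i'}$ generates the $H$-module $M_i\ten M_{i'}$. Hence $[M_i,M_{i'}]$ vanishes in $[J_X,J_X]/[J_X,[J_X,J_X]]$. So does $[M_i,M_i]$, because the relations express $z_i$ in terms of the other generators. It follows by degrees that $[J_X,J_X]=0$.

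\emph{The obstructions.} The graded Lie algebra $L$ of $X$ is therefore a quotient of that of $Y$ modulo $[J_Y,J_Y]$. The $\alpha_i$ embed the latter in $\fm^I$, and each $\alpha_i(x)$ satisfies the hypothesis of Lemma \ref{tate}. By functoriality of $\delta$,
$$
\delta_k(x)=\kappa_k\ad w_k,\qquad w_k=\sum_{i\in I}a^{k-2}z_i .
$$
Put $\xi=a\ten(1,0)$, $\eta=a\ten(0,1)$ and $\zeta_r=\sum_{i\in I_r}z_i$. For $i\in I_r$ we have $\alpha_i(\xi+r\eta)=a$. The relations in $L$ say that $\zeta_r=\epsilon_r\zeta_0$. Hence
$$
w_k=\Bigl(\sum_{r}\epsilon_r(\xi+r\eta)^{k-2}\Bigr)\zeta_0 .
$$
By Prouhet's identity $\sum_r\epsilon_rt^r=\prod_{\nu<n}(1-t^{2^\nu})$, the sum in parentheses is an $n$-fold finite difference. It vanishes for $k-2<n$, and is a non-zero multiple of $\eta^n$ for $k-2=n$. So $\delta_k(x)=0$ for $k\le n+1$, and $\cL_x/W_{-n-3}$ splits.

Since $B_{n+2}\ne0$, the element $\delta_{n+2}(x)\eta$ is a non-zero multiple of $\eta^{n+1}\zeta_0$. It remains to show that this is non-zero in $L$. For each $r$, the evaluations at the $n+2$ vectors $\alpha_i$, $i\in I_r$, form a basis of the dual of the space of binary forms of degree $n+1$. So there are $c_i\in\Q$ such that
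$$
\sum_{i\in I_r}c_if(\alpha_i)=\epsilon_rf(0,1)
$$
for all $r$ and all such forms $f$. Define a linear form $\psi$ on $\bigoplus M_i$ by $\psi(a^{n+1}z_i)=c_i$, and $\psi=0$ on all other monomials. Then $\psi(f(\xi,\eta)\zeta_r)=\epsilon_rf(0,1)$, and $\psi$ vanishes on multiples of $b\ten\Z^2$. So $\psi$ kills the submodule of relations, while $\psi(\eta^{n+1}\zeta_0)=1$.
\end{proof}

\begin{remark}
If $E$ is defined over a number field, then so is $(X,x)$. These surfaces are not proper. For proper $X$ of dimension at least $2$ whose Albanese variety does not have potentially good reduction, we do not know whether the splitting of $\cL_x/\Gamma_4$ at a single point implies that of $\cL_x$.
\end{remark}

\subsection{The period ring, $l=p$}

Even in good reduction, the extension of scalars to $B_{\cris}^{\phi}$ cannot be omitted. This follows quickly from known results on outer Galois actions.

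\begin{proposition}\label{periods}
If $C/K$ is a hyperbolic curve, $x\in C(K)$ and $l=p$, then the weight filtration on $\cL_x$ has no $G$-invariant splitting over $\Q_p$.
\end{proposition}
\begin{proof}
By \cite{HM} Theorem C(i), the kernel of the outer action of $G$ on the geometric pro-$p$ fundamental group of $C$ is contained in the corresponding kernel for $\bP^1-\{0,1,\infty\}$. By \cite{AI}, the latter fixes the field $\Omega$ generated over $K_\infty=K(\mu_{p^\infty})$ by all $p$-power roots of the numbers $1-\zeta$, for $1\ne\zeta\in\mu_{p^\infty}$.

Suppose that a splitting exists. Any element of $G$ acting trivially on $\Gr^W\H_1(C_{\bar K},\Q_p)$ then acts trivially on $\cL_x$. It therefore acts trivially on the pro-$p$ fundamental group, which embeds in $\exp\cL_x$. So $\Gal(\Omega/K)$ is a $p$-adic Lie group.

By Brumer's proof of Leopoldt's conjecture for abelian fields \cite{Br}, the cyclotomic units of $\Q(\mu_{p^n})$ span a subspace of $\H^1(\Q_p(\mu_{p^n}),\Q_p(1))$ of dimension $\frac12\varphi(p^n)-1$, for $n\ge2$. Restriction to $K_\infty$ is injective on this cohomology group, and these classes then factor through $\Gal(\Omega/K_\infty)$. So the latter group has infinitely many independent continuous homomorphisms to $\Q_p$, which is a contradiction.
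\end{proof}

\subsection{Global fields}\label{global}

Now let $K$ be a number field, with $G=\Gal(\bar K/K)$, and let $X/K$ be smooth and geometrically connected. For a prime $\fp$ of $\bar K$, we say that $\cL_x$ splits at $\fp$ if it splits as a representation of the stabiliser of $x$ in $G_{\fp}$.

\begin{theorem}
Let $\fp$ be any finite prime of $\bar K$, and $l$ any prime number.
\begin{enumerate}
\item If $X$ is proper, then $\cL_x$ splits at $\fp$ for all $x\in X(\bar K)$ if and only if $\cL_x/\Gamma_4$ splits at $\fp$ for all $x\in X(\bar K)$. In that case (\ref{pres}) holds $G_{\fp}$-equivariantly for every $x\in X(K)$.
\item If $X$ is a hyperbolic curve, then $\cL_x$ splits at $\fp$ if and only if $(X,x)$ has potentially good reduction at $\fp$.
\item If $x\in X(K)$ and $\cL_x$ splits at $\fp$, then the decomposition ${}_{\fp}\cW_*$ is unique, and each $g\in G$ carries it to ${}_{g\fp}\cW_*$.
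\end{enumerate}
\end{theorem}
\begin{proof}
The geometric fundamental group is unchanged by passing to the local field at $\fp$. For $x\in X(\bar K)$, the quadrics and the points $y_v$ of Lemma \ref{bertini} are subject only to non-empty $\fp$-adically open conditions, so they can be chosen over $\bar K$. The proof of Theorem \ref{main} thus gives the first part. The second is Theorem \ref{curves}. The third follows from the uniqueness in Lemma \ref{crit}, with $g$ also identifying the period rings at $\fp$ and $g\fp$.
\end{proof}

\begin{thebibliography}{AMO}
\addcontentsline{toc}{section}{Bibliography}

\bibitem[AI]{AI} G. Anderson and Y. Ihara. Pro-$l$ branched coverings of $\mathbf{P}^1$ and higher circular $l$-units. \emph{Ann. of Math.} 128 (1988), 271--293.

\bibitem[AIK]{AIK} F. Andreatta, A. Iovita and M. Kim. A $p$-adic nonabelian criterion for good reduction of curves. \emph{Duke Math. J.} 164 (2015), 2597--2642.

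\bibitem[AMO]{AMO} M. Asada, M. Matsumoto and T. Oda. Local monodromy on the fundamental groups of algebraic curves along a degenerate stable curve. \emph{J. Pure Appl. Algebra} 103 (1995), 235--283.

\bibitem[BD]{BD} L. A. Betts and N. Dogra. The local theory of unipotent Kummer maps and refined Selmer schemes. arXiv:1909.05734.

\bibitem[BeL]{BeL} A. Beilinson and A. Levin. The elliptic polylogarithm. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2 (1994), 123--190.

\bibitem[BL]{BL} L. A. Betts and D. Litt. Semisimplicity of the Frobenius action on $\pi_1$. arXiv:1912.02167.

\bibitem[Br]{Br} A. Brumer. On the units of algebraic number fields. \emph{Mathematika} 14 (1967), 121--124.

\bibitem[DN]{DN} F. D\'eglise and W. Nizio\l. On $p$-adic absolute Hodge cohomology and syntomic coefficients, I. \emph{Comment. Math. Helv.} 93 (2018), 71--131.

\bibitem[Fa]{Fa} G. Faltings. Almost \'etale extensions. \emph{Ast\'erisque} 279 (2002), 185--270.

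\bibitem[Fo]{Fo} J.-M. Fontaine. Repr\'esentations $l$-adiques potentiellement semi-stables. \emph{Ast\'erisque} 223 (1994), 321--347.

\bibitem[GM]{GM} M. Goresky and R. MacPherson. \emph{Stratified Morse theory}. Springer, 1988.

\bibitem[GY]{GY} H. Guo and Z. Yang. Pointwise criteria of $p$-adic local systems. arXiv:2409.19742.

\bibitem[HM]{HM} Y. Hoshi and S. Mochizuki. On the combinatorial anabelian geometry of nodally nondegenerate outer representations. \emph{Hiroshima Math. J.} 41 (2011), 275--342.

\bibitem[KL]{KL} E. Katz and D. Litt. $p$-adic iterated integration on semistable curves. arXiv:2202.05340.

\bibitem[Liu]{Liu} Q. Liu. Stable reduction of finite covers of curves. \emph{Compos. Math.} 142 (2006), 101--118.

\bibitem[Mo]{Mo} J. W. Morgan. The algebraic topology of smooth algebraic varieties. \emph{Publ. Math. IH\'ES} 48 (1978), 137--204.

\bibitem[Oda]{Oda} T. Oda. A note on ramification of the Galois representation on the fundamental group of an algebraic curve, II. \emph{J. Number Theory} 53 (1995), 342--355.

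\bibitem[Ol]{Ol} M. Olsson. Towards non-abelian $p$-adic Hodge theory in the good reduction case. \emph{Mem. Amer. Math. Soc.} 210 (2011), no. 990.

\bibitem[PoR]{PR} S. Polevoy and V. Rogov. An affine surface with 3-step nilpotent fundamental group. arXiv:2611.27475.

\bibitem[Pr]{Pr} J. P. Pridham. Galois actions on the pro-$l$-unipotent fundamental group. arXiv:math/0404314.

\bibitem[PZ]{PZ} A. Petrov and B. Zavyalov. Formality for rigid-analytic spaces satisfying the weight-monodromy conjecture. arXiv:2607.14517.

\bibitem[Ta]{Ta} A. Tamagawa. The Grothendieck conjecture for affine curves. \emph{Compos. Math.} 109 (1997), 135--194.

\bibitem[Vo]{Vo} V. Vologodsky. Hodge structure on the fundamental group and its application to $p$-adic integration. \emph{Mosc. Math. J.} 3 (2003), 205--247.

\end{thebibliography}
\end{document}
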